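# The K-theory of semi-periodic pseudodifferential operators by one explicit homotopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melo and Silva computed the K-theory of the C\*-algebra of pseudodifferential operators on the line with semi-periodic symbols. We give a short proof that starts from the generators. An explicit path of invertibles shows that the algebra has the same K-theory as its commutative subalgebra of multiplication operators. The proof uses no structure theory of the algebra, no index theorem and no crossed products, and it computes no connecting map.

## 1. Introduction

Write $\overline{\mathbb R}=[-\infty,+\infty]$ and $D=-i\,d/dx$. On $L^2(\mathbb R)$, let $a(x)$ denote multiplication by $a$, and let $b(D)$ denote the Fourier multiplier with symbol $b$. Let $\mathfrak A$ be the C\*-algebra generated by

- the operators $a(x)$, where $a\in C(\overline{\mathbb R})$ or $a$ is continuous and $2\pi$-periodic;
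- the operators $b(D)$, where $b\in C(\overline{\mathbb R})$.

Put $l(x)=e^{i\max(x,0)}$ and $\tilde l(x)=e^{i\min(x,0)}$.

**Theorem A** (Melo–Silva [MS]). *The groups $K_0(\mathfrak A)$ and $K_1(\mathfrak A)$ are free abelian of ranks one and two, with*
$$K_0(\mathfrak A)=\mathbb Z[1],\qquad K_1(\mathfrak A)=\mathbb Z[l(x)]\oplus\mathbb Z[\tilde l(x)].$$

### Previous proofs

Melo and Silva give two proofs; see also [S]. Both rest on the description of the ideals and symbol maps of $\mathfrak A$ due to Cordes and Melo [CM], and on the index theorem of Cordes, Herman and Power. The first computes the exponential and index maps of the principal-symbol sequence. The second identifies the kernel and image of an operator-valued boundary symbol and applies the Pimsner–Voiculescu sequence. Later work on cylinders by Hess and Melo also proceeds through connecting maps and index computations; see [M].

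The theorem can also be reached through general theory. The algebra $\mathfrak A$ contains the smoothed Toeplitz algebra of a flow as an ideal. The K-theory of such an algebra vanishes by Connes' Thom isomorphism [C], once that isomorphism is identified with the connecting map of the Toeplitz extension; see [R] and [SS, Chapter 4]. This moves the work into those two results.

### What is new

We give a direct proof of the following statement. Theorem A then follows from a short commutative computation.

**Theorem B.** *Let $B$ be a unital, translation-invariant C\*-algebra of bounded uniformly continuous functions on $\mathbb R$. Let $A$ be the C\*-algebra generated by all $a(x)$ with $a\in B$ and all $b(D)$ with $b\in C(\overline{\mathbb R})$. Then the inclusion $B\subset A$ induces isomorphisms on $K_0$ and $K_1$.*

Theorem B also follows from the general theory just mentioned, so our contribution is the proof. It consists of two lemmas, each checked on generators, and one formula.

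Here is the idea. If $x$ and $D$ commuted, we could deform $A$ onto $B$ by replacing $D$ with $\min(D,s)$ and letting $s$ run from $+\infty$ to $-\infty$. This substitution violates the relation $[x,D]=i$. With an auxiliary variable $y$, however, the pair
$$x+y,\qquad \min(D_x,D_y+s)$$
does satisfy the relation for every finite $s$, because $D_y-D_x$ commutes with $x+y$. We deform with this pair, and then remove the variable $y$ using a projection that almost commutes with everything.

The use of an auxiliary variable and an operator of index one is borrowed from the Dirac–dual Dirac method [FS, K]. The projection in Section 3 is the familiar quantized Bott projection; compare [ENN]. Pairing it with almost commuting unitaries is in the spirit of Connes and Higson [CH]. No result of these papers is assumed. I have not seen the deformation by $\min(D_x,D_y+s)$ elsewhere.

### What is assumed

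Besides the definitions of the K-groups and their behaviour under direct sums and unitization, we use three textbook facts [RLL]. Here $\mathbb T$ is the circle, and $\mathcal K$ is the algebra of compact operators on a separable Hilbert space.

1. **Stability.** For a rank-one projection $e$, the map $c\mapsto c\otimes e$ induces an isomorphism $K_1(C)\to K_1(C\otimes\mathcal K)$ for every C\*-algebra $C$.
2. **Bott periodicity.** There is an isomorphism $K_1(C(\mathbb T,A))\cong K_1(A)\oplus K_0(A)$, natural in $A$. Also $K_0(C(\mathbb T))=\mathbb Z[1]$ and $K_1(C(\mathbb T))=\mathbb Z[z]$.
3. **Exactness.** A surjection with contractible kernel induces isomorphisms on K-theory.

## 2. A path of representations

In Sections 2–4, $A$ and $B$ are as in Theorem B.

Conjugation by $e^{-itx}$ fixes $a(x)$ and sends $b(D)$ to $b(D+t)$. Hence the limit
$$\sigma(T)=\lim_{t\to-\infty}e^{-itx}\,T\,e^{itx}$$
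exists in the strong-\* topology and lies in $B$, first for the generators and then for all $T\in A$. It defines a \*-homomorphism $\sigma:A\to B$ with
$$\sigma(a(x))=a(x),\qquad \sigma(b(D))=b(-\infty).$$
Since $\sigma$ is a retraction onto $B$, it suffices to prove that $\sigma$, viewed as a map $A\to A$, induces the identity on K-theory.

Let $H=L^2(\mathbb R;\mathbb C^2)$, with variable $y$, and let $\mathcal K=\mathcal K(H)$. The algebra $A\otimes\mathcal K$ acts on $L^2(\mathbb R)\otimes H=L^2(\mathbb R^2;\mathbb C^2)$. Scalar operators act on both components in the same way. Let
$$\Lambda=\{(r,s)\in[0,1]\times\overline{\mathbb R}:\ r=1\ \text{ or }\ s=\pm\infty\}.$$
These are three sides of a rectangle. They form a compact arc from $\lambda_+=(0,+\infty)$ to $\lambda_-=(0,-\infty)$.

**Lemma 1.** *For each $\lambda=(r,s)\in\Lambda$ there is a unital representation $\pi_\lambda$ of $A$ on $L^2(\mathbb R)\otimes H$, by scalar operators, with*
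$$\pi_\lambda(a(x))=a(x+ry),\qquad \pi_\lambda(b(D))=b\big(\min(D_x,D_y+s)\big).$$
*In particular, $\pi_{\lambda_+}(T)=T\otimes1$ and $\pi_{\lambda_-}(T)=\sigma(T)\otimes1$. For all $T\in A$ and $Z\in A\otimes\mathcal K$, the map $\lambda\mapsto Z\pi_\lambda(T)$ is norm continuous with values in $A\otimes\mathcal K$.*

*Proof. Existence.* Define a unitary $V_r$ by $(V_rf)(x,y)=f(x+ry,y)$. Conjugation by $V_r$ sends $a(x)$ to $a(x+ry)$, and sends a Fourier multiplier $m(D_x,D_y)$ to $m(D_x,D_y-rD_x)$. So we may take
$$\pi_{(r,+\infty)}(T)=V_r(T\otimes1)V_r^*,\qquad \pi_{(r,-\infty)}(T)=V_r(\sigma(T)\otimes1)V_r^*.$$

For finite $s$, let $G_s=\exp(-ix\min(0,D_y+s))$. After Fourier transformation in $y$, this is multiplication by a function of modulus one. Conjugation by $G_s$ fixes $a(x)$ and sends $b(D_x)$ to $b(D_x+\min(0,D_y+s))$. Since
$$\xi+\min(0,\eta-\xi+s)=\min(\xi,\eta+s),$$
we may take $\pi_{(1,s)}(T)=V_1G_s(T\otimes1)G_s^*V_1^*$.

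*Continuity.* The elements $T$ for which the last assertion holds for every $Z$ form a closed subspace of $A$. They form a subalgebra, because
$$Z\pi_\lambda(ST)-Z\pi_\mu(ST)=\big(Z\pi_\lambda(S)-Z\pi_\mu(S)\big)\pi_\lambda(T)+Z\pi_\mu(S)\big(\pi_\lambda(T)-\pi_\mu(T)\big).$$
So we may assume that $T$ is a generator. We may also assume $Z=1\otimes k$ with $k\in\mathcal K$, since $S\otimes k=(S\otimes1)(1\otimes k)$.

Being compact, $k$ is a norm limit of operators $kg(y)$, and also of operators $kg(D_y)$, with $g\in C_c(\mathbb R)$. It therefore suffices to consider
$$(1\otimes k)\cdot g(y)\,a(x+ry)\qquad\text{and}\qquad(1\otimes k)\cdot g(D_y)\,b(\min(D_x,D_y+s)).\tag{1}$$
The functions
$$(r,y)\mapsto g(y)\,a(\,\cdot+ry)\in B,\qquad (s,\eta)\mapsto g(\eta)\,b(\min(\,\cdot\,,\eta+s))\in C(\overline{\mathbb R})$$
are norm continuous and compactly supported on $[0,1]\times\mathbb R$ and $\overline{\mathbb R}\times\mathbb R$, respectively. They thus define continuous paths in $B\otimes C_0(\mathbb R)$ and $C(\overline{\mathbb R})\otimes C_0(\mathbb R)$, which proves that (1) is norm continuous. Approximating by sums of elementary tensors shows that the operators (1) lie in $A\otimes\mathcal K$, because $kh(y)$ and $kh(D_y)$ are compact for $h\in C_0(\mathbb R)$. ∎

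## 3. Almost commuting projections

Let $q=\operatorname{diag}(0,1)$, acting on $H$.

**Lemma 2.** *There is a norm-continuous family of projections $p_\varepsilon$ on $H$, for $0<\varepsilon\le\infty$, such that:*

*(i) each $p_\varepsilon-q$ is compact, and $p_\infty=q+e$ for a rank-one projection $e$ with $eq=0$;*

*(ii) for each $T\in A$, we have $\sup_{\lambda\in\Lambda}\|[1\otimes p_\varepsilon,\pi_\lambda(T)]\|\to0$ as $\varepsilon\to0$.*

*Proof.* Let $Q$ be the closure of the symmetric operator
$$\begin{pmatrix}0&y-\partial_y\\ y+\partial_y&0\end{pmatrix}$$
on Schwartz functions. Its domain is $\{f\in H: yf,\,f'\in H\}$, because
$$\|(y\pm\partial_y)f\|^2=\|yf\|^2+\|f'\|^2\mp\|f\|^2.$$
The Hermite functions $h_n$ give a complete orthogonal system of eigenvectors. The vector $(h_0,0)$ has eigenvalue $0$, and $(h_n,\pm h_{n-1})$ has eigenvalue $\pm\sqrt{2n}$ for $n\ge1$.

Thus $Q$ is self-adjoint, and $R_\varepsilon=(1+i\varepsilon Q)^{-1}$ is a compact contraction that depends continuously on $\varepsilon>0$. As $\varepsilon\to\infty$, it converges in norm to the projection $e$ onto $\mathbb C(h_0,0)$. Put $R_\infty=e$, $\Gamma=1-2q$, and
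$$p_\varepsilon=q+\Gamma R_\varepsilon .$$

For finite $\varepsilon$ we have
$$2p_\varepsilon-1=\Gamma(1-i\varepsilon Q)(1+i\varepsilon Q)^{-1}.$$
This operator is unitary, and its square is $1$ because $\Gamma Q\Gamma=-Q$. Hence $p_\varepsilon$ is a projection. Since $\Gamma e=e$, (i) follows.

For (ii), let $X=g(y)$ or $X=g(D_y)$, where $g$ is bounded and Lipschitz. Then $X$ commutes with $q$. By the product rule, applied after Fourier transformation in the second case, $X$ preserves the domain of $Q$ and $\|[Q,X]\|\le\operatorname{Lip}(g)$. From $[R_\varepsilon,X]=-i\varepsilon R_\varepsilon[Q,X]R_\varepsilon$ we get
$$\|[p_\varepsilon,X]\|\le\varepsilon\operatorname{Lip}(g).\tag{2}$$

For each fixed $x$, the operator $\pi_\lambda(a(x))$ acts on $H$ as $g(y)$, with $g(y)=a(x+ry)$. For each fixed value $\xi$ of the Fourier variable dual to $x$, the operator $\pi_\lambda(b(D))$ acts on $H$ as $g(D_y)$, with $g(\eta)=b(\min(\xi,\eta+s))$. If $a$ and $b$ are Lipschitz, (2) therefore bounds the commutators in (ii) by $\varepsilon\operatorname{Lip}(a)$ and $\varepsilon\operatorname{Lip}(b)$, uniformly in $\lambda$.

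Lipschitz functions are dense in $B$ and in $C(\overline{\mathbb R})$, as one sees by averaging translates over a short interval. The elements $T$ satisfying (ii) form a closed subalgebra, so they exhaust $A$. ∎

## 4. Proof of Theorem B

By Bott periodicity, it suffices to show that $[u]=[\sigma(u)]$ in $K_1(C(\mathbb T,A))$ for every unitary $u\in M_n(C(\mathbb T,A))$.

Apply $\sigma$ and $\pi_\lambda$ entrywise and pointwise on $\mathbb T$. Write $U=\pi_\lambda(u)$, and write $p$ and $q$ for the amplifications of $p_\varepsilon$ and $q$. Note that $U$ commutes with $q$. The continuity in Lemma 1 and the limit in Lemma 2(ii) are uniform over $\mathbb T$, since $u(\mathbb T)$ is compact and each $\pi_\lambda$ is contractive. Define
$$\boxed{\,w(\varepsilon,\lambda)=\big(1+p(U-1)\big)\big(1+q(U^*-1)\big).\,}$$

**Continuity.** The second factor is unitary, with inverse $1+q(U-1)$. Substituting $p=q+(p-q)$ in the first factor gives
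$$w(\varepsilon,\lambda)=1+(p-q)\big((1-q)(U-1)+q(1-U^*)\big).\tag{3}$$
By Lemma 1 and Lemma 2(i), $w$ is a norm-continuous map
$$(0,\infty]\times\Lambda\longrightarrow 1+M_n\big(C(\mathbb T,A)\otimes\mathcal K\big).$$

**Invertibility.** Direct multiplication gives
$$\big(1+p(U-1)\big)\big(1+p(U^*-1)\big)=1+p\,[U,p]\,(U^*-1),$$
and the same identity holds with $U$ and $U^*$ exchanged. Hence $w(\varepsilon,\lambda)$ is invertible whenever $\|[U,p]\|<1/2$. Its inverse then lies in every unital C\*-algebra containing it. The inequality holds in two cases:

- for one sufficiently small $\varepsilon=\varepsilon_0$ and all $\lambda$, by Lemma 2(ii);
- for $\lambda=\lambda_\pm$ and all $\varepsilon$, since then $U$ is $u\otimes1$ or $\sigma(u)\otimes1$, which commutes with $p$.

So $w$ is a path of invertibles along the route
$$(\infty,\lambda_+)\longrightarrow(\varepsilon_0,\lambda_+)\longrightarrow(\varepsilon_0,\lambda_-)\longrightarrow(\infty,\lambda_-).$$

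**Endpoints.** Since $p_\infty-q=e$ and $eq=0$, formula (3) gives
$$w(\infty,\lambda_+)=1+(u-1)\otimes e,\qquad w(\infty,\lambda_-)=1+(\sigma(u)-1)\otimes e.$$
By stability, $[u]=[\sigma(u)]$. ∎

## 5. Proof of Theorem A

Let $P\cong C(\mathbb T)$ be the algebra of continuous $2\pi$-periodic functions. Let $B$ consist of the continuous functions $a$ on $\mathbb R$ for which there are $a_\pm\in P$ with $a(x)-a_\pm(x)\to0$ as $x\to\pm\infty$. We have
$$\|a_\pm\|=\limsup_{x\to\pm\infty}|a(x)|\le\|a\|.$$
Hence the $a_\pm$ are unique, $B$ is a C\*-algebra, and the maps $a\mapsto a_\pm$ are \*-homomorphisms. Clearly $B$ satisfies the hypotheses of Theorem B.

The algebra $B$ is generated by $P$ and $C(\overline{\mathbb R})$. Indeed, it contains both, and if $\chi\in C(\overline{\mathbb R})$ has $\chi(-\infty)=0$ and $\chi(+\infty)=1$, then $a-\chi a_+-(1-\chi)a_-\in C_0(\mathbb R)$. So $A=\mathfrak A$ for this choice of $B$, and it remains to compute $K_*(B)$.

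Cut the line at $0$. Let $I_+$ and $I_-$ be the ideals of functions in $B$ that vanish on $(-\infty,0]$ and on $[0,\infty)$, respectively. Then $B$ is the unitization of $I_+\oplus I_-$.

The unitization $\mathbb C1+I_+$ consists of the functions in $B$ that are constant on $(-\infty,0]$. The map
$$\mathbb C1+I_+\longrightarrow P,\qquad a\mapsto a_+,$$
sends $1$ to $1$ and $l$ to $e^{ix}$, so it is surjective. Its kernel is isomorphic to the contractible algebra $C_0([0,\infty))$. It therefore induces isomorphisms on K-theory, and
$$K_0(I_+)=0,\qquad K_1(I_+)=\mathbb Z[l]\cong\mathbb Z.$$
In the same way, $K_0(I_-)=0$ and $K_1(I_-)=\mathbb Z[\tilde l]\cong\mathbb Z$. Thus
$$K_0(B)=\mathbb Z[1]\cong\mathbb Z,\qquad K_1(B)=\mathbb Z[l]\oplus\mathbb Z[\tilde l]\cong\mathbb Z^2.$$
By Theorem B, the inclusion $B\subset\mathfrak A$ carries these bases to bases of $K_0(\mathfrak A)$ and $K_1(\mathfrak A)$. ∎
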